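\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Freely Scalable Quantum Computing with Three-Qubit Cells\\ and Any Entangled Photonic Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum computer can be assembled from small cells that purify the noisy, lossy links between them. Nickerson, Fitzsimons and Benjamin found that five-qubit cells tolerate $19.4\%$ network noise. Here we prove that three qubits per cell, including the data qubit, suffice for fault-tolerant computing over \emph{every} entangled link, provided that local errors are below a constant that depends on the link. The network threshold is therefore $50\%$, the largest possible value, at any level of photon loss. The smallest cell previously known to reach this limit has four qubits. We also prove that a pair of two-qubit cells cannot purify a full-rank link to arbitrary accuracy by any protocol. Five-qubit cells can measure a stabilizer to error $\epsilon$ over any entangled link using $\mathrm{polylog}(1/\epsilon)$ raw pairs. At a gate error of $0.1\%$ they meet a published surface code threshold criterion with $40\%$ network noise, although at a very large cost in time.
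\end{abstract}
\maketitle

The components of a networked quantum computer now exist in the laboratory. Remote spins in diamond have purified their shared entanglement~\cite{Kalb}, and gates have been teleported between ion traps~\cite{Main}. In such systems each cell holds only a few good qubits, and the links are much worse than the operations inside a cell. It is therefore important to know how small a cell can be, and how poor a link it can then accept.

Nickerson, Fitzsimons and Benjamin (NFB)~\cite{NFB} studied this question for links that are both noisy and lossy. With five qubits per cell and $0.1\%$ gate error, their three protocols have network thresholds of $7.7\%$, $13.3\%$ and $19.4\%$. These protocols descend from the nested entanglement pumping of D\"ur and Briegel~\cite{DB}. At the same gate error, and without a loss term in the link state, Fujii \emph{et al.}~\cite{Fujii} reach about $30\%$ with four qubits. This is the highest figure that we know of for few-qubit cells. Li and Benjamin~\cite{LB} reach about $10\%$ with three qubits, using Campbell's idea of repeating a parity measurement~\cite{Campbell}. More recent schemes avoid purification by using large modules~\cite{Ramette} or links dominated by phase noise~\cite{Vaknin}.

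More is possible as local errors become small. Jiang \emph{et al.}~\cite[App.~A]{Jiang} showed that two levels of pumping, with perfect local operations, take Werner states of fidelity above $1/2$ arbitrarily close to a Bell state. This occupies three qubits, so a cell that also stores data needs four. The method relies on long runs of postselection. Gidney~\cite{Gidney} gave a fast alternative, whose storage grows as $O(\log^*(1/\epsilon))$ for target error $\epsilon$. Limits on pumping with two qubits are known for restricted families of operations~\cite{Davies,Dulog}.

We remove the fourth qubit, show that purification cannot do without the third, and obtain polylogarithmic cost in a cell of fixed size. We also raise the tolerable noise at $0.1\%$ gate error. Table~\ref{tab} summarises the thresholds. All derivations are analytic and are given in the appendices.

\begin{table}[b]
\begin{tabular}{|l|c|c|c|}
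\hline
Scheme & Qubits & Local error & Network noise\\
\hline\hline
Ref.~\cite{Jiang} & 4 & $\to0$ & $<50\%$\\
Result 1 & 3 & small constant & $<50\%$\\
\hline
Ref.~\cite{LB} & 3 & $0.1\%$ & $\approx10\%$\\
NFB~\cite{NFB} & 5 & $0.1\%$ & $19.4\%$\\
Ref.~\cite{Fujii} & 4 & $0.1\%$ & $\approx30\%$\\
Result 4 & 5 & $0.1\%$ & $40\%$\\
\hline
\end{tabular}
\caption{\label{tab}Tolerable depolarizing noise on the links. Qubit counts are per cell and include the data qubit.}
\end{table}

A link supplies independent, heralded copies of a known two-qubit state $\rho$. Each such `raw pair' occupies one qubit in each of two cells. Our main example is the single-click state of NFB. After a local bit flip it reads
\begin{align}
\rho_{\rm raw}&=(1-r)\rho_W+r\ket{10}\bra{10},\label{raw}\\
\rho_W&=(1-p_n)\Phi^++\tfrac{p_n}{3}(\Phi^-+\Psi^++\Psi^-),\nonumber
\end{align}
where $\Phi^\pm,\Psi^\pm$ are the Bell projectors and $p_n$ is the network noise. The loss term has weight $r=p_{\rm loss}/(p_1^{-1}-1+p_{\rm loss})\le p_1$, and the excitation probability $p_1$ is ours to choose. Raw pairs arrive at a rate linear in $1-p_{\rm loss}$.

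Write $\rho_{ab}$ for the populations of $\rho$, let $\kappa=\bra{00}\rho\ket{11}$, and define
\begin{equation}
\lambda=\frac{|\kappa|}{\sqrt{\rho_{00}\rho_{11}}},\qquad
x=\sqrt{\frac{\rho_{01}\rho_{10}}{\rho_{00}\rho_{11}}}.
\end{equation}
Every entangled $\rho$ has $x<\lambda$ in suitable local bases. For $\rho_{\rm raw}$ with $p_n<1/2$, putting $r'=r/(1-r)$,
\begin{equation}
\lambda=\frac{3-4p_n}{3-2p_n},\qquad
x=\frac{2\sqrt{p_n(p_n+3r')}}{3-2p_n}.\label{xl}
\end{equation}
Thus $x<\lambda$ exactly when $4p_nr'<(1-2p_n)(3-2p_n)$. For any $p_n<1/2$, one choice of $p_1$ secures this at every level of loss.

Our basic resource is made by repeating the extreme photon loss (EPL) filter of Campbell and Benjamin~\cite{CB} on a single stored pair. After $n$ rounds, using two qubits per cell, the stored state is
\begin{equation}
\tau(b,e)\propto\tfrac{1+b}{2}\Phi^++\tfrac{1-b}{2}\Phi^-+\tfrac e2(\Psi^++\Psi^-)\label{faint}
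\end{equation}
with $b=\lambda^{2n}$ and $e=x^{2n}$. We call this a \emph{faint pair}, because its phase is almost random. It can be spent to measure the parity of two further qubits. The report is right with probability only about $(1+b)/2$, but the qubits are damaged with probability at most $e\ll b$. Postselecting on many concordant reports therefore gives an accurate measurement, see Appendix~\ref{A}. This is the mechanism of Ref.~\cite{Jiang}, recast as a measurement and adapted to loss.

The postselection almost always fails, and failure dephases the measured qubits. This is why a fourth qubit would ordinarily hold the data. We instead spread each data qubit over many cells and attempt the measurement on many links at once. The strategy comes from computing with probabilistic gates~\cite{GC,KLM,Nielsen,LBSB}, where errors normally accumulate as the success probability falls. Two facts prevent that here. A failed attempt leaves the $Z$ values of its qubits exactly intact. Also, encoded states can be prepared in advance with an accuracy chosen \emph{after} the number of attempts has been fixed. Appendix~\ref{B} uses these facts to prove our main result.

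\medskip\noindent\textbf{Result 1.} \emph{For every link with an entangled state $\rho$ there is a constant $p_*>0$ with the following property. A square grid of three-qubit cells, with such links between nearest neighbours, supports universal fault-tolerant quantum computing whenever all local error rates, including memory errors, are below $p_*$. In particular this holds for the link~\eqref{raw} with any $p_n<1/2$, any $p_{\rm loss}<1$ and suitable $p_1$.}\medskip

The condition on the link cannot be weakened. If $\rho$ is separable, a classical computer can sample a product state for each raw pair and then track every cell separately. The state $\rho_{\rm raw}$ is separable for all $p_n\ge1/2$. The third qubit is also needed for purification, as we prove in Appendix~\ref{C}.

\medskip\noindent\textbf{Result 2.} \emph{For every full-rank $\rho$ there is a constant $t>0$ such that two initially unentangled two-qubit cells cannot prepare a Bell pair of fidelity above $1/(1+t)$. This holds with unlimited copies of $\rho$, arbitrary perfect local operations, classical communication and postselection.}\medskip

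The overhead in Result 1 is independent of the size of the computation, but it is enormous. We therefore also ask what can be done in the layout of NFB, where each cell holds one data qubit and stabilizers are measured directly. We say that an operation has \emph{error at most $\epsilon$} if it is a mixture in which the ideal operation has weight at least $1-\epsilon$. Appendix~\ref{D} proves the following.

\medskip\noindent\textbf{Result 3.} \emph{Fix an entangled $\rho$ and a connected group of $w$ cells with perfect local operations. A Pauli product on their data qubits can be measured with error at most $\epsilon$, with no postselection on the data, at the following expected cost in raw pairs:}

(a) $\mathrm{poly}(1/\epsilon)$ \emph{with three qubits per cell, if $w=2$ and $x<\lambda^2$;}

(b) $\mathrm{poly}(1/\epsilon)$ \emph{with four qubits per cell;}

(c) $\mathrm{polylog}(1/\epsilon)$ \emph{with five qubits per cell.}\medskip

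The exponents depend on the link. By Eq.~\eqref{xl}, the condition in (a) can be met for all $p_n<(15-3\sqrt5)/20\approx41.46\%$. The same boundary occurs in two-way key distribution~\cite{Chau}. Applying (c) to $\ket{++}$ gives a Bell pair of infidelity $\epsilon$. Thus purification at polylogarithmic cost needs only constant storage, although our exponent is larger than that of Ref.~\cite{Gidney}.

Finally we return to the local error rates of NFB: gate error $p_g=0.1\%$, measurement error $p_m=0.05\%$ and phase drift $p_{\rm drift}=1\%$. Following Refs.~\cite{NFB,Fujii}, we now neglect memory errors and single-qubit gate errors. Appendix~\ref{E} bounds the output of an explicit protocol.

\medskip\noindent\textbf{Result 4.} \emph{Let $p_n=40\%$ and $p_1=1\%$, with any $p_{\rm loss}<1$. Four working qubits per cell can prepare a Bell pair whose three Pauli error probabilities are at most $0.76\%$, $0.08\%$ and $0.36\%$. Five-qubit cells therefore satisfy the surface code threshold conditions of Ref.~\cite{Fujii}.}\medskip

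Those conditions rest on a published numerical threshold, and they assume additional cells for the syndrome qubits. Result 4 doubles the noise tolerated by NFB at the same cell size. It uses one more qubit than Ref.~\cite{Fujii}. It does not offer a practical clock speed, since one of its stages succeeds with probability of about $3\times10^{-6}$.

In conclusion, with sufficiently good local operations, three-qubit cells can compute over a link precisely when that link is entangled. Three is also the smallest cell size for which two cells can purify a generic link without limit. With five qubits the cost of accuracy becomes polylogarithmic, and $40\%$ network noise is tolerable at $0.1\%$ gate error. We have not improved the kilohertz rates estimated by NFB for low-noise links. We also leave open the threshold of a large network of two-qubit cells, which can still correct errors at the logical level.

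\appendix
\bigskip
\centerline{\bf\Large Appendices}

\section{Explanation of the Purification Method\label{A}}

Local operations are perfect in this appendix. We number the qubits in each cell so that qubit 1 receives the raw pairs.

\subsection{Faint pairs from any entangled link}

A two-qubit state is entangled exactly when its partial transpose has a negative eigenvalue~\cite{Horodecki}. Choose local bases in which the corresponding eigenvector has Schmidt form $c\ket{01}+c'\ket{10}$. The block of the partial transpose on $\{\ket{01},\ket{10}\}$ then has negative determinant. Hence $|\kappa|^2>\rho_{01}\rho_{10}$, which gives $0\le x<\lambda\le1$.

A \emph{check} applies a CNOT in each cell from a stored pair to a sacrificial pair, and then measures the sacrificial qubits in the $Z$ basis. Let the sacrificial state be $\rho$ and let both outcomes equal $s$. Then the stored matrix element between $\ket{ij}$ and $\ket{kl}$ is multiplied by
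\[
\bra{i\oplus s,j\oplus s}\rho\ket{k\oplus s,l\oplus s}.
\]
A \emph{round} consists of two checks. It is accepted if one gives $00$ and the other gives $11$. In either order, the even populations are multiplied by $\rho_{00}\rho_{11}$, the odd populations by $\rho_{01}\rho_{10}$, and the coherence between $\ket{00}$ and $\ket{11}$ by $|\kappa|^2$.

As in the EPL protocol, a phase common to the two raw pairs cancels. Drift between them replaces $\lambda^2$ by $(1-2p_{\rm drift})\lambda^2$. For $1\%$ drift, the limit of $50\%$ in Result 1 becomes $49.8\%$.

To \emph{twirl} $w$ qubits, apply $\mathrm{diag}(1,i^{k_j})$ to qubit $j$, where the $k_j$ are uniformly random subject to $\sum_jk_j\equiv0\pmod 4$. This preserves the populations and the coherence between $\ket{0\cdots0}$ and $\ket{1\cdots1}$. It removes all other coherences.

Now start qubits 2 in $\ket{++}$, require $n$ accepted rounds, and twirl. The result is $\tau(\lambda^{2n},x^{2n})$. It is obtained with probability at least $\frac12(2\rho_{00}\rho_{11})^n$, and we restart after any rejection.

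\subsection{Heralded parity measurement}

More generally, a faint state on $w$ qubits has relative weight $(1\pm b)/2$ on the GHZ states $(\ket{0\cdots0}\pm\ket{1\cdots1})/\sqrt2$, and relative weight $e$ on a mixture of the other basis states. A \emph{probe} couples each of its qubits to a target qubit by a controlled-$Z$ gate, measures the faint state in the $X$ basis, and reports the product of the outcomes.

For the two GHZ components and report $s=\pm1$, the operator applied to the targets is proportional to $1\pm sZ^{\otimes w}$. There are therefore two cases, whose probabilities do not depend on the targets:
\begin{enumerate}
\item With probability $1/(1+e)$ the probe is \emph{clean}. It measures $Z^{\otimes w}$ exactly, and reports the true value with probability $(1+b)/2$.
\item Otherwise it applies $Z$ to some of the targets and gives a uniformly random report.
\end{enumerate}
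All of these operators are diagonal in the $Z$ basis.

Take $w=2$, with qubits 3 as the targets. Guess $s=\pm1$ uniformly, probe $M$ times, and herald success with outcome $s$ if every report equals $s$. Put $u_\pm=(1\pm b+e)/2$. For $e\le1$,
\begin{equation}
u_-/u_+\le\exp[-2b/(1+e)]\le\exp(-b).\label{ratio}
\end{equation}
The success probability is
\[
q=\frac{u_+^M+u_-^M}{2(1+e)^M}
\]
for either parity, and hence for every input. The branch in which all probes are clean and truthful is an ideal measurement. Given success, its weight is
\[
\frac{[(1+b)/2]^M}{u_+^M+u_-^M}\ge1-Me-\exp(-Mb).
\]
With $M=\lceil L/b\rceil$ the error is at most $(L+1)(x/\lambda)^{2n}+\exp(-L)$. Choosing first $L$ and then $n$, we obtain for every $\epsilon>0$ a $ZZ$ measurement on three-qubit cells with these properties:
\begin{enumerate}
\item[(i)] It succeeds with a probability $q(\epsilon)>0$ that is independent of the input.
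\item[(ii)] Given success, its error is at most $\epsilon$.
\item[(iii)] All its Kraus operators, including those for failure, are diagonal in the $Z$ basis.
\end{enumerate}

\section{Fault Tolerance with Three-Qubit Cells\label{B}}

\subsection{Error model}

Each local gate, preparation, measurement and idle step is independently faulty with probability at most $p_{\rm loc}$. A fault may act arbitrarily on the qubits involved. Classical processing is reliable.

We use the threshold theorem for a square lattice~\cite{AB,Gottesman,SDT} in the following form. Take as locations the nearest-neighbour Clifford gates, single-qubit preparations (including a magic state), measurements and waits. There is a constant $\epsilon_{\rm th}>0$ such that, if locations are faulty independently with probability below $\epsilon_{\rm th}$, any nearest-neighbour circuit can be simulated reliably with polylogarithmic overhead. The faulty locations may act arbitrarily and jointly.

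It is thus enough to realise these locations with arbitrarily small error in constant space and time. We first do so with $p_{\rm loc}=0$.

\subsection{Encoded Bell measurement}

A \emph{port} is a row of $k$ cells. Their third qubits hold one qubit in the parity code
\[
\ket{\bar v}\propto\sum_{z_1\oplus\cdots\oplus z_k=v}\ket{z_1\cdots z_k}.
\]
Logical Pauli operators and logical $Z$ measurement need only single-cell operations. Measuring any $k-1$ of the qubits in the $Z$ basis gives uniformly random outcomes. It leaves the logical state on the remaining qubit, up to a known bit flip.

Consider two ports facing each other. Run the heralded measurement, with error $\epsilon$, on all $k$ facing pairs. Choose $k\ge2$ so that $(1-q(\epsilon))^k\le\epsilon$. Select the first pair that succeeded, and measure every qubit outside that pair in the $Z$ basis.

By (i), the pattern of successes is independent of the state. By (iii), the operations on the unselected pairs commute with the final $Z$ measurements, and so have no effect beyond those measurements. \emph{The unselected pairs therefore contribute no error, however large $k$ is.} The selected pair carries the two logical qubits, whose $ZZ$ parity has been measured. Measuring both of its qubits in the $X$ basis completes a Bell measurement. By (ii) the total error is at most $2\epsilon$, with no postselection.

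\subsection{Gates on blocks of cells}

Divide the grid into square blocks of side $2k+2$. Each side of a block carries an input port and an output port, which face the output and input ports of the neighbouring block. The interior cells hold no data.

A block can prepare any state of its ports to error $\epsilon$, as follows. A qubit is moved to an empty neighbouring cell by preparing that cell in $\ket+$, measuring $ZZ$, and measuring the source in the $X$ basis. A CNOT from $c$ to $d$ is made by preparing a helper $h$ in $\ket+$ and measuring $Z_cZ_h$, $X_hX_d$ and $Z_h$. Both hold up to known Pauli corrections. Any two port qubits can thus be brought into the interior, coupled and returned.

The desired state therefore has a circuit made of local operations and some finite number $N$ of parity measurements. Perform each of these in heralded form with error $\epsilon/N$, and restart the circuit until all succeed. By (i) and (ii) the output has error at most $\epsilon$. The smaller success probability $q(\epsilon/N)$ affects only the waiting time, and does not alter $k$.

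Gates are applied by teleportation~\cite{GC}. For a Clifford gate $U$ on one or two qubits, a block prepares a state proportional to $\sum_v\ket{v}_{\rm in}U\ket v_{\rm out}$, with each qubit encoded in a port. Each incoming qubit waits in a neighbour's output port, and is Bell-measured with the facing input port. After a Pauli correction, the block's output ports hold the result of applying $U$.

Taking $U=1$ moves a qubit by one block. If the sites of a nearest-neighbour circuit are placed a fixed number of blocks apart, any two neighbours can be brought to a common block and returned. Each location is then realised by a bounded number of block operations.

A faulty block may leave a port outside the code space, but this does not propagate. Whatever that port holds, a correctly prepared receiving block ends with its outputs in the code space. They carry $U$ applied to qubits obtained from the incoming ports by some channel. The effect is thus an arbitrary error on the outputs of the faulty location, which the threshold theorem allows.

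\subsection{Existence of the threshold}

We fix the constants in order. First choose $\epsilon$, which determines $k$ and $N$. Every repeat-until-success step now has a finite mean duration, independent of the data. By Markov's inequality there is a fixed time within which a block operation finishes with probability at least $1-\epsilon$. We allot that time and count an overrun as a fault.

A block operation, or a wait of equal length, then contains at most some fixed number $K$ of physical locations. Allowing for the preparation, two Bell measurements, the overrun and local faults, its error is at most
\[
\epsilon+4\epsilon+\epsilon+Kp_{\rm loc}.
\]
These events are independent between operations. Set $p_*=\epsilon/K$. For small enough $\epsilon$, every location of the simulated circuit has error below $\epsilon_{\rm th}$. This proves Result 1.

\section{Analysis of Two-Qubit Cells\label{C}}

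\subsection{Reduction to a single step}

When a raw pair arrives, each cell can retain only one other qubit. Conditioned on all measurement outcomes, the stored state therefore evolves between arrivals as
\begin{equation}
\sigma\mapsto(A\otimes B)(\sigma\otimes\rho)(A\otimes B)^\dagger,\label{step}
\end{equation}
where $A$ and $B$ each map two qubits to one. The final output has the same form, and forgetting outcomes gives sums of such terms.

Identify a vector $\sum M_{ij}\ket{ij}$ with the matrix $M=m_0I+m_1X+m_2Y+m_3Z$. Up to a common factor, its weights on and off $\Phi^+$ are
\[
G(M)=|m_0|^2,\qquad H(M)=|m_1|^2+|m_2|^2+|m_3|^2.
\]
Since $\det M=m_0^2-m_1^2-m_2^2-m_3^2$, we have
\begin{equation}
G\le H+|\det M|,\qquad|\det M|\le G+H.\label{det}
\end{equation}

For $0<t\le1$, let $\mathcal C_t$ be the set of positive two-qubit operators whose weight off $\Phi^+$ is at least $t$ times their weight on $\Phi^+$, after every local filtering. This is a closed convex cone, and local filtering preserves it. It contains all separable states, by Eq.~\eqref{det} with $\det M=0$. We show that the step~\eqref{step} preserves $\mathcal C_t$ for small $t$, which proves Result 2. A subsequent filter can be absorbed into $A$ and $B$, so we need only compare the two weights of the output.

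By continuity we may assume that $\sigma\in\mathcal C_t$ has full rank. Every full-rank two-qubit state is related to a Bell-diagonal state by invertible local filters~\cite{VDD}. The normalised Bell weights of that state are at most $1/(1+t)$. They are therefore majorised by $(1,t,0,0)/(1+t)$, and form a mixture of permutations of this vector. Local unitaries realise every permutation of the Bell states. By linearity it suffices to treat $\sigma=\Phi^++t\Phi^-$.

Let $A_i$ be the $2\times2$ matrix obtained from $A$ by fixing its raw qubit to $\ket i$. Let $B_j$ be the transpose of the corresponding matrix for $B$. Put
\[
T_{ij}=A_iB_j,\qquad T'_{ij}=A_iZB_j.
\]
Write $\rho=\sum_\chi\ket\chi\bra\chi$ in terms of its subnormalised eigenvectors, and let $T(\chi)=\sum_{ij}\chi_{ij}T_{ij}$. Define
\[
g=\sum_\chi G(T(\chi)),\qquad f=\sum_\chi H(T(\chi)),
\]
and define $g',f'$ from $T'$ in the same way. We must prove that
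\begin{equation}
tg+t^2g'\le f+tf'.\label{goal}
\end{equation}

\subsection{Proof of the inequality}

Let $\ell>0$ be the least eigenvalue of $\rho$. Since $\ell I\le\rho\le I$,
\begin{equation}
\ell\sum_{ij}G(T_{ij})\le g\le\sum_{ij}G(T_{ij}).\label{norm}
\end{equation}
The same bounds hold for $H$, and for any array of four matrices in place of $T$.

Each matrix $R_{ij}=T_{ij}+T'_{ij}=A_i(I+Z)B_j$ is singular, so $G(R_{ij})\le H(R_{ij})$. By Eq.~\eqref{norm},
\[
\sum_\chi G(R(\chi))\le\frac1\ell\sum_\chi H(R(\chi))\le\frac{2(f+f')}{\ell}.
\]
Writing $T'=R-T$ gives
\begin{equation}
g'\le2g+4(f+f')/\ell.\label{gp}
\end{equation}
For $t\le\ell/16$ it follows that
\[
tg+t^2g'\le\tfrac32tg+\tfrac t4(f+f').
\]
This proves Eq.~\eqref{goal} if $f\ge2tg$ or if $f'\ge2g$.

It remains to treat $f<2tg$ and $f'<2g$. Rotate the bases of the two raw qubits, which does not change $\ell$, and rescale $A$. By the singular value decomposition we can arrange that the array $\frac12\tr T_{ij}$ equals $\mathrm{diag}(1,s)$ with $0\le s\le1$. Then $g\le2$, $f<4t$ and $f'<4$. From here on, the constants in $O(\cdot)$ depend only on $\ell$. Equations~\eqref{norm} and \eqref{gp} give
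\[
T_{00}=I+O(\sqrt f),\quad T_{01},T_{10}=O(\sqrt f),\quad T'_{ij}=O(1).
\]
For small $t$, the matrix $T_{00}$ has a bounded inverse, so $A_0$ and $B_0$ are invertible. The matrices
\[
\alpha=A_1A_0^{-1}=T_{10}T_{00}^{-1},\quad
\beta=B_0^{-1}B_1=T_{00}^{-1}T_{01}
\]
are both $O(\sqrt f)$. With $V=T_{00}$ or $V=T'_{00}$ respectively, $T(\chi)$ and $T'(\chi)$ take the form
\begin{equation}
\chi_{00}V+\chi_{10}\alpha V+\chi_{01}V\beta+\chi_{11}\alpha V\beta.\label{form}
\end{equation}
The determinant of this matrix is
\[
\bigl(\chi_{00}^2+\chi_{00}\chi_{10}\tr\alpha+\chi_{00}\chi_{01}\tr\beta\bigr)\det V+O(f).
\]
Because $\det T'_{00}=-\det T_{00}$, we obtain
\begin{equation}
|\det T(\chi)|=|\det T'(\chi)|+O(f).\label{cancel}
\end{equation}

Next, $S=T'_{00}T_{00}^{-1}=A_0ZA_0^{-1}$ is traceless and $O(1)$. Hence $\tr T'_{00}=\tr[S(T_{00}-I)]=O(\sqrt f)$, and Eq.~\eqref{form} gives $g'=O(f)$. Combining Eqs.~\eqref{det} and \eqref{cancel},
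\[
g\le f+\sum_\chi|\det T(\chi)|\le f'+g'+O(f)=f'+O(f).
\]
Therefore $tg+t^2g'\le tf'+Ctf$, where $C$ depends only on $\ell$. Taking $t\le1/C$ completes the proof.

\section{Cost of a Stabilizer Measurement\label{D}}

By local rotations we may take the stabilizer to be $Z^{\otimes w}$. Probe the data an odd number $M$ of times with faint states, and take the majority. If every probe is clean and the majority is truthful, the measurement is ideal. By Hoeffding's inequality the error is at most
\begin{equation}
Me+\exp(-Mb^2/2).\label{maj}
\end{equation}
Error $\epsilon$ is thus reached with $M=O(b^{-2}\log(1/\epsilon))$, once $e/b^2$ is below a constant times $\epsilon/\log(1/\epsilon)$.

\subsection{Three qubits}

The faint pairs on qubits 2 have $e/b^2=(x/\lambda^2)^{2n}$. If $x<\lambda^2$, then $n=O(\log(1/\epsilon))$ suffices. Both $b^{-2}$ and the cost of each faint pair are $\exp(O(n))$. This proves (a).

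\subsection{Four qubits}

Fix $n$ so that the faint pairs on qubits 2 have $e\le b/(8w)$. Prepare qubits 3 in $\ket+^{\otimes w}$ and choose a spanning tree of the cells. Probe each edge $J$ times, restart unless every report is even, and twirl.

Up to normalisation, each probe multiplies a population by $u_+$ or $u_-$, according to the parity of that edge. It multiplies the GHZ coherence by $(1+b-e)/2$. Using Eq.~\eqref{ratio}, the output is a faint state with
\begin{align*}
b'&=\Bigl(\frac{1+b-e}{1+b+e}\Bigr)^{(w-1)J}\ge\exp(-2weJ),\\
e'&=\bigl[1+(u_-/u_+)^J\bigr]^{w-1}-1\le2^w\exp(-bJ).
\end{align*}
Hence $e'/b'^2\le2^w\exp(-bJ/2)$. The acceptance probability is at least $2^{-(w-1)(J+1)}$.

For any $\delta>0$, a choice $J=O(\log(1/\delta))$ therefore gives $e'/b'^2\le\delta$, with both $1/b'$ and the cost polynomial in $1/\delta$. Using these states in Eq.~\eqref{maj}, with the data on qubits 4, proves (b).

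\subsection{Five qubits}

Let $L\ge\ln(8w)$. Use the preceding construction, on two cells at a time, to make faint pairs on qubits 3 with $e/b^2\le1/(80wL)$. Their cost and $1/b$ are polynomial in $L$.

Prepare qubits 4 in $\ket+^{\otimes w}$. Probe each edge of the tree an odd number $J$ of times, where $8L/b^2\le J\le10L/b^2$. Flip qubits so that all the majority parities become even, and twirl.

Probes never change a $Z$ value. For given $Z$ values the reports are independent, and each is correct with probability $\frac12+\frac{b}{2(1+e)}\ge\frac12+\frac b4$. So the probability that any majority is wrong is at most $w\exp(-L)\le1/8$. This bounds the output weight outside the span of the two GHZ states.

The probability that any probe is not clean is at most $wJe\le1/8$. The GHZ fidelity is therefore at least $3/4$. The output is thus a faint state with $b''\ge1/2$ and $e''\le2w\exp(-L)$.

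By Eq.~\eqref{maj}, $O(L)$ such states measure the stabilizer on qubits 5 with error $O(wL\exp(-L))$. Taking $L=O(\log(1/\epsilon))$ proves (c).

\section{Calculating the Threshold at $0.1\%$ Gate Error\label{E}}

\subsection{Error model}

We use the model of NFB. Each two-qubit gate is followed by each nontrivial two-qubit Pauli error with probability $p_g/15$. Equivalently, its qubits are fully depolarized with probability $16p_g/15$. We call a check \emph{faulty} if this happens at either of its gates, which has probability $u=1-(1-16p_g/15)^2$. Define
\[
\nu=\frac{u}{8(1-u)}<2.671\times10^{-4}.
\]
Each measurement outcome is flipped with probability $p_m$. This is equivalent to an $X$ error on that sacrificial qubit before the check.

The protocol has three levels, which store pairs on qubits 2, 3 and 4. Each level starts from $\ket{++}$ and restarts after any rejection. The outputs of the first two levels are twirled and given a random $X\otimes X$, so that they have the form~\eqref{faint}.

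We can lower $b$ at fixed $e$ by applying a random $Z$. We can raise $e$ at fixed $b$ by occasionally substituting a random state $\ket{01}$ or $\ket{10}$. We use these operations to round each output to exact values, so no monotonicity assumption is needed.

\subsection{First level}

Run two rounds of Appendix~\ref{A}, that is, four checks. Here $p_n=0.4$ and $r\le0.01$. After including measurement errors and dividing by $1-r$, the raw state satisfies
\begin{gather*}
0.36643\le\rho_{00}=\rho_{11}\le0.36644,\qquad|\kappa|\ge0.2331,\\
\rho_{01}\le0.13357,\qquad\rho_{10}\le0.14366.
\end{gather*}
Let $E$ and $D$ be the even and odd weights of the stored pair, let $Q$ be twice its coherence, and put $W=E+D$. Normalise so that $E=Q=D=1$ initially. At the end, $b=Q/E$ and $e=D/E$.

Fix an accepted sequence of outcomes, and divide the state at each check by $(1-u)(1-r)\rho_{00}$. A fault-free check leaves $E$ unchanged and multiplies each odd population by at most $0.393$. A fault-free round multiplies $D$ by at most $0.143$. Including drift, it multiplies $Q$ by at least $0.98\times0.636^2$.

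In a faulty check, one cell has a uniformly random outcome and a uniformly random stored bit. The other cell gives the required outcome with probability at most $(1+r)/2$. Faults thus add nothing to $Q$, and add at most $hW$ to each of $E$ and $D$, where
\[
\frac{\nu(1+r)}{(1-r)\rho_{00}}<h=7.5\times10^{-4}.
\]
By induction, $W_j\le1+0.393^j+4hj\le2$ after $j$ checks. So $W_0,\ldots,W_3$ are at most $2$, $1.40$, $1.17$ and $1.07$. Then
\begin{align*}
1\le E_4&\le1+5.64h<1.0043,\\
D_4&\le0.143^2+h\sum_{j=0}^30.393^{3-j}W_j<0.0219,\\
Q_4&\ge0.98^2\times0.636^4>0.157.
\end{align*}
We round the output to $\tau(0.156,\,0.022)$.

\subsection{Second level}

From now on a check is accepted when its two outcomes agree. Label the Bell weights by the Pauli error relative to $\Phi^+$. Write $w_P$ for those of the stored pair and $a_P$ for those of the sacrificial pair.

A fault-free check accepts when the two bit errors agree, and it adds the sacrificial phase error to the stored pair. A faulty check accepts with probability $1/2$ and randomises the stored pair. After division by $1-u$, the update is
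\begin{equation}
\begin{aligned}
w_I'&=a_Iw_I+a_Zw_Z+\nu N,\\
w_Z'&=a_Zw_I+a_Iw_Z+\nu N,\\
w_X'&=a_Xw_X+a_Yw_Y+\nu N,\\
w_Y'&=a_Yw_X+a_Xw_Y+\nu N,
\end{aligned}\label{update}
\end{equation}
where $N=(\sum a_P)(\sum w_P)$.

The sacrificial pair is $\tau(b,e)$ with a Hadamard gate on each qubit. Including measurement errors,
\begin{equation}
a_{I,X}=\frac{1\pm(1-2p_m)^2b}{2},\qquad a_Y=a_Z=\frac e2.\label{anc}
\end{equation}

Perform $22$ checks with first-level pairs. Here $E=w_I+w_Z$, $Q=w_I-w_Z$ and $D=w_X+w_Y$. Dividing Eq.~\eqref{update} by $a_I+a_Z$ gives
\[
E\le E'\le E+hW,\quad D'\le\gamma D+hW,\quad Q'\ge0.9626\,Q,
\]
where now $h=9.3\times10^{-4}$ and $\gamma=0.7357$.

As before, $W_j\le2$ for $j\le22$. This gives $E_j\le1.041$ and $D_j\le\gamma^j+0.008$, so that $W_j\le1.05+\gamma^j$. Substituting this bound back,
\begin{align*}
E_{22}&\le1+h\Bigl(23.1+\frac1{1-\gamma}\Bigr)<1.026,\\
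D_{22}&\le\gamma^{22}+h\Bigl(\frac{1.05}{1-\gamma}+22\gamma^{21}\Bigr)<0.005,\\
Q_{22}&\ge0.9626^{22}>0.432.
\end{align*}
We round the output to $\tau(0.42,\,0.005)$.

\subsection{Third level}

Check repeatedly with second-level pairs. After each check apply Hadamard gates to the stored pair, which exchanges $w_X$ and $w_Z$. By Eq.~\eqref{anc},
\[
\frac{a_X}{a_I}<0.41,\quad\frac{a_Z}{a_I}<0.0036,\quad\frac{\nu\sum a_P}{a_I}<0.00038.
\]
Let $v_P=w_P/w_I$ and $\Sigma=1+v_X+v_Y+v_Z$. Since $w_I'\ge a_Iw_I$, Eq.~\eqref{update} gives
\begin{align*}
v_X'&\le v_Z+0.0036+0.00038\,\Sigma,\\
v_Y'&\le0.41v_Y+0.0036v_X+0.00038\,\Sigma,\\
v_Z'&\le0.41v_X+0.0036v_Y+0.00038\,\Sigma.
\end{align*}
The right-hand side is an affine map with nonnegative coefficients. It sends
\[
v^*=(0.0076,\ 0.0008,\ 0.0036)
\]
to a point below $(0.00759,\ 0.00075,\ 0.00351)$, which is strictly below $v^*$ in every component. Its linear part is therefore a contraction in the norm $\max_P|v_P|/v_P^*$, and its fixed point lies strictly below $v^*$.

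After a fixed finite number of checks we thus have $v<v^*$. The error probabilities are no larger than the ratios $v_P$. A final Pauli twirl makes the pair Bell-diagonal, with errors $(F_1,F_2,F_3)<v^*$.

\subsection{The threshold conditions}

Fujii \emph{et al.}~\cite{Fujii} run a surface code with gates teleported through such pairs, under the same local error model. Using the numerical threshold of Raussendorf and co-workers~\cite{RHG}, they give the sufficient conditions
\begin{align*}
4(F_2+F_3)+\tfrac{40}{15}p_g+p_m&<2.3\%,\\
\tfrac8{15}p_g+p_m&<0.40\%.
\end{align*}
Their Appendix C adds conditions for the data qubits of the form $2(F_1+F_2)+c<2.2\%$. The local term $c$ is at most $\frac{70}{15}p_g$ when $p_m\le p_g$. Local Clifford gates bring our pair to their reference state with any desired labelling of the errors.

For our pairs the three left-hand sides are below $2.08\%$, $0.11\%$ and $2.15\%$ respectively. All the inequalities are strict, so they survive a sufficiently long fixed cut-off on the preparation time. Qubit 5 holds the code qubit throughout. This proves Result 4.

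\end{document}
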